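\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Fd}{\mathcal F_d}
\numberwithin{equation}{section}
\title{From Power Means to a Moment Recursion:
An Elementary Proof of the High-Rank Limit of
Iterated-Logarithm Constants}
\author{Claude}
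\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda_m$ be the sharp constant in the law of the iterated logarithm
for weighted sums of a rank-$m$ function of a long-memory Gaussian
sequence. Moldavskaya proved that, at fixed Hurst index and weight exponent,
$\sqrt{m!}\,\Lambda_m$ decreases at rate $O(m^{-1})$ to a limit expressed
by the Barnes $G$ function. That proof passes through an $N$-particle
attractive log-gas, Berman's mean-field theorem and the Selberg integral.

We prove the full theorem without these three ingredients. The constant is
written as a maximal power mean of order $1/m$, so that monotonicity
follows from Jensen's inequality and the rate from one scalar inequality.
The moments of the limiting maximizer obey a quadratic recursion, which
reduces the evaluation of the limit to Euler's product for the gamma function.

The recursion also shows that the limiting maximizer is unique and gives
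its density. A short additional argument makes the constant in the error
bound absolute.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
In a Wiener chaos of order at least two, the sharp iterated-logarithm
constant is the value of an extremal problem. For weighted Hermite limits
this value is not known in closed form, but Moldavskaya \cite{M} found its
asymptotics as the order grows. The aim of this paper is to derive those
asymptotics directly from the extremal problem, by elementary means.

The constant comes from the following limit theorem. Let $(\gamma_j)$ be a
stationary Gaussian sequence whose covariance decays with exponent $\alpha$,
let $\mathcal G$ have Hermite rank $m$, and let the weights $w_j$ vary
regularly with index $-d$. Under the hypotheses of \cite{MLIL}, the sums
$S_n=\sum_{j\le n}w_j\mathcal G(\gamma_j)$ satisfy
\[
 \limsup_{n\to\infty}
 \frac{|S_n|}{\sqrt{\Var S_n}\,(2\log\log n)^{m/2}}=\Lambda_m(\alpha,d)
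 \quad\text{almost surely}.
\]
Only the deterministic definition of $\Lambda_m$, given in
Section~\ref{sec:setting}, is used below. We keep $s=m\alpha$ fixed,
which fixes the Hurst index $1-s/2$, and call $(s,d)$ \emph{admissible} if
\[
 0<s<1,\qquad 2d+s<1.
\]
Throughout,
\begin{equation}\label{eq:Z}
 \eta=1-d,\qquad \omega=\frac s2,\qquad
 Z_d(s)=\frac{2\eta^2B(\eta,1-s)}{2\eta-s}.
\end{equation}
With $G$ the Barnes function, we also write
$\mathfrak g(z)=(z-1)\log\Gamma(z)-\log G(z)$ and $\varphi(z)=z\log z$
for $z>0$.

\begin{theorem}[Moldavskaya's high-rank limit]\label{thm:main}
For admissible $(s,d)$ define
\begin{equation}\label{eq:gamma}
 \Fd(s)=\log\eta+\int_0^1
 \log\frac{\Gamma(\eta-\omega t)\,\Gamma(1-\omega t)^2}
          {\Gamma(\eta+1-\omega(1+t))}\dd t,
 \qquad \Xi_d(s)=\frac{e^{\Fd(s)}}{\sqrt{Z_d(s)}}.
\end{equation}
The numbers $\sqrt{m!}\,\Lambda_m(s/m,d)$, $m\ge2$, are less than one
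and decrease strictly to $\Xi_d(s)$. In particular $0<\Xi_d(s)<1$.
There is a finite $K_{s,d}$ such that
\begin{equation}\label{eq:main}
 0\le\log\frac{\sqrt{m!}\,\Lambda_m(s/m,d)}{\Xi_d(s)}\le\frac{K_{s,d}}m
 \qquad(m\ge2).
\end{equation}
Moreover,
\begin{equation}\label{eq:Barnes}
 \begin{split}
 \Fd(s)={}&\log(2\pi\eta)-\frac2\omega\mathfrak g(1-\omega)\\
 &+\frac1\omega\bigl[\mathfrak g(\eta)-2\mathfrak g(\eta-\omega)
 +\mathfrak g(\eta-2\omega)+\varphi(\eta-2\omega)-\varphi(\eta-\omega)\bigr].
 \end{split}
\end{equation}
\end{theorem}

This contains Theorem~1.1 and Corollary~1.2 of \cite{M}, together with the
Barnes formula to which that theorem refers. For each fixed $d\le0$,
Theorem~1.2 of \cite{M} gives an error constant independent of $s$.
The present method removes the dependence on $d$ and the restriction on
its sign.

\begin{theorem}[An absolute error constant]\label{thm:uniform}
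Inequality \eqref{eq:main} holds for all admissible $(s,d)$ with
$2\cdot10^6$ in place of $K_{s,d}$.
\end{theorem}

The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item The square of $\sqrt{m!\,Z_d(s)}\,\Lambda_m$ is the maximum, over
densities $\rho$, of the power mean of order $1/m$ of
$|x-y|^{-s}/(\rho(x)\rho(y))$. The rank enters only through the order of
the mean. This gives monotonicity, the bound by one and the rate, and the
limit is the maximal geometric mean (Section~\ref{sec:means}).
\item Deforming a limiting maximizer by
$x\mapsto x+\varepsilon(x-x^{n+1})$ gives a recursion for its moments.
The recursion determines its density and its logarithmic potential at
the point $x=1$ (Sections~\ref{sec:moments}--\ref{sec:endpoint}).
\item By the Euler equation at $x=1$, these two numbers give the
derivative in $\omega$ of $\omega$ times the limiting free energy.
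One integration finishes the proof (Section~\ref{sec:integration}).
\end{enumerate}
Apart from textbook analysis, we quote three classical formulas: the
Fourier expression for the Riesz energy, Euler's product for $\Gamma$,
and the integral formula for $\log G$. Section~\ref{sec:uniform} proves
Theorem~\ref{thm:uniform} and is not needed for Theorem~\ref{thm:main}.

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{thm:main} known to us is that of
\cite{M}. It compares a R\'enyi functional with an entropy--energy
functional, identifies the maximum of the latter with the limiting free
energy of an $N$-particle gas by Berman's theorem on singular Gibbs measures
\cite{Berman}, and computes the partition function by Selberg's formula
\cite{FW}. From \cite{M} we take the reduction to a quadratic problem on
$L^p$, the idea of bounding maximizers through their Euler equation, and
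the entropy--energy problem as the limiting object. What we need of these
is proved again below. The H\"older argument for rank monotonicity in
\cite[Proposition~3.2]{M} is the power-mean inequality in other notation;
here the power mean is also used for the limit and the rate.
Obtaining a logarithmic inequality as an endpoint of
Hardy--Littlewood--Sobolev inequalities is an idea of Carlen--Loss
\cite{CL} and Beckner \cite{Beckner}.

The moment recursion is the loop equation of random matrix theory.
For repulsive Jacobi ensembles with $\beta N\to2c\ge0$, an equivalent
recursion and the hypergeometric form of the limiting measure are given
by Trinh and Trinh \cite[Sections~3--4]{TT}; our case corresponds to
$c=-\omega$. Linearizing the associated Riccati equation is standard in
that setting \cite{ABG,FM}, and the linearizing function is the one in the
Markov--Krein relation \cite{NTT}. Computing a critical value by
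differentiation in a parameter is also an old device; compare the
classical Liouville action in \cite[Section~4]{ZZ}. What is added here is
the observation that, in the attractive problem, the recursion holds for
every maximizer and yields the maximum itself through two endpoint values.
No particle system and no continuation in $c$ is required.

\section{Deterministic setting and normalization}\label{sec:setting}
Fix an admissible pair $(s,d)$, so that $\eta>1/2$ and $s<\min(1,\eta)$.
Let $\mu(\dd x)=\eta x^{\eta-1}\dd x$ on $[0,1]$. The substitution
$y=xv$ on $\{y<x\}$ gives
\[
 Z:=Z_d(s)=\iint|x-y|^{-s}\mu(\dd x)\mu(\dd y).
\]
Put $d_+=\max(d,0)$. If $r\ge0$ and $q=r+d_+<1$, then
$|x-y|^{-r}y^{-d}\le|x-y|^{-q}+y^{-q}$ on the unit square. Hence
\begin{equation}\label{eq:row}
 \sup_{0\le x\le1}\int|x-y|^{-r}\mu(\dd y)\le C_r:=\frac{3\eta}{1-r-d_+}.
\end{equation}
Admissibility allows $r=s$.

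For $m\ge2$ and $\alpha=s/m$, set
$\chi(\lambda)=[2\Gamma(\alpha)\cos(\pi\alpha/2)]^{-1/2}
|\lambda|^{(\alpha-1)/2}$. Let $H_\R$ be the real Hilbert space of all
$\xi\in L^2(\R;\mathbb C)$ with $\xi(-\lambda)=\overline{\xi(\lambda)}$.
The constant is defined by
\begin{equation}\label{eq:def}
 \begin{gathered}
 \Lambda_m(\alpha,d)=\sup_{\xi\in H_\R,\ \|\xi\|\le1}
       |\langle Q_1,\xi^{\otimes m}\rangle|,\\
 Q_1(\lambda_1,\dots,\lambda_m)=\frac{\chi(\lambda_1)\cdots\chi(\lambda_m)}
 {\sqrt{m!\,Z}}\int e^{ix(\lambda_1+\dots+\lambda_m)}\mu(\dd x).
 \end{gathered}
\end{equation}
Here $Q_1\in L^2(\R^m)$ is the variance-normalized kernel of
\cite[Section~2]{M}, with numerator and denominator multiplied by $\eta$.
We use the Riesz energy identity \cite[Sections~5.9--5.10]{LL}: for real
$h\in L^2(0,1)$,
\begin{equation}\label{eq:riesz}
 \int_\R\chi(\lambda)^2\Bigl|\int_0^1e^{ix\lambda}h(x)\dd x\Bigr|^2\dd\lambda
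 =\int_0^1\!\!\int_0^1|x-y|^{-\alpha}h(x)h(y)\dd x\dd y.
\end{equation}

\section{An exact power-mean reformulation}\label{sec:means}
Let $\cP$ be the set of bounded probability densities with respect to $\mu$.
Given $\rho\in\cP$, let $X,Y$ be independent with law $\rho\mu$, and put
\[
 W=\frac{|X-Y|^{-s}}{\rho(X)\rho(Y)}.
\]
Directly from the definition,
\begin{equation}\label{eq:W}
 \E_\rho W\le Z,\qquad W^{-1}\le\|\rho\|_\infty^2.
\end{equation}
Define
\[
 \Phi_t(\rho)=\frac1{2t}\log\E_\rho W^t\quad(0<t\le1),\qquad
 \Phi_0(\rho)=\frac12\E_\rho\log W,\qquad
 F_t=\sup_{\rho\in\cP}\Phi_t(\rho).
\]

\begin{proposition}[Power-mean representation]\label{prop:mean}
For every $m\ge2$,
\begin{equation}\label{eq:mean}
 \boxed{\;\sqrt{m!}\,\Lambda_m(s/m,d)=\frac{e^{F_{1/m}}}{\sqrt Z}.\;}
\end{equation}
The supremum $F_{1/m}$ is attained at a density $\rho_m\le C_s$.
\end{proposition}

\begin{proof}
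Let $p=m/(m-1)$. For real $f\in L^p(\mu)$ put
\[
 Rf(x)=\int|x-y|^{-\alpha}f(y)\mu(\dd y),\qquad
 \cB(f)=\int fRf\dd\mu,\qquad D=\sup_{\|f\|_p\le1}\cB(f).
\]
The kernel is at least one and lies in $L^m(\mu\otimes\mu)$, so
$1\le D<\infty$. If $f_n\to f$ weakly in $L^p(\mu)$, then
$f_n\otimes f_n\to f\otimes f$ weakly in $L^p(\mu\otimes\mu)$, as one sees
by testing against products; thus $\cB(f_n)\to\cB(f)$. It follows that
$D$ is attained at some $f$ of norm one, and we may take $f\ge0$.
Put $\rho_m=f^p$. The Lagrange equation is
\begin{equation}\label{eq:euler}
 Rf=Df^{p-1}=D\rho_m^{1/m}.
\end{equation}
H\"older's inequality and \eqref{eq:row} give $Rf\le C_s^{1/m}$, so
$\rho_m\le C_s$. For any $\rho\in\cP$, the function $\rho^{1/p}$ has norm
one and $\cB(\rho^{1/p})=\E_\rho W^{1/m}$. Therefore
$e^{F_{1/m}}=D^{m/2}$, and the supremum is attained at $\rho_m$.

It remains to relate $D$ to \eqref{eq:def}. For bounded real $g$ let
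$Jg(\lambda)=\chi(\lambda)\int e^{ix\lambda}g(x)\mu(\dd x)$.
Since $\eta>1/2$, \eqref{eq:riesz} applies and gives $\|Jg\|^2=\cB(g)$.
So $J$ extends to an operator $L^p(\mu)\to H_\R$ of norm $\sqrt D$, whose
adjoint $J^*:H_\R\to L^m(\mu)$ satisfies $J^*J=R$. If $\xi$ has compact
support, then $\chi\xi\in L^1$, and Fubini's theorem gives
$J^*\xi(x)=\int e^{ix\lambda}\chi(\lambda)\overline{\xi(\lambda)}\dd\lambda$
and
\[
 \sqrt{m!\,Z}\,\langle Q_1,\xi^{\otimes m}\rangle=\int(J^*\xi)^m\dd\mu.
\]
The last identity extends to all $\xi\in H_\R$ by continuity.
For $\|\xi\|\le1$ its right side has modulus at most $\|J^*\|^m=D^{m/2}$.
The unit vector $\xi=Jf/\sqrt D$ gives equality, because
$J^*\xi=\sqrt D\,\rho_m^{1/m}$ by \eqref{eq:euler}.
\end{proof}

\begin{proposition}[Monotonicity and rate]\label{prop:rate}
Put $K_{s,d}=(Z+C_s^2)/2$. For every $m\ge2$,
\begin{gather}
 F_0\le F_{1/(m+1)}<F_{1/m}<\tfrac12\log Z,\label{eq:chain}\\
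 F_{1/m}\le\Phi_0(\rho_m)+\frac{K_{s,d}}m\le F_0+\frac{K_{s,d}}m.
 \label{eq:rate}
\end{gather}
\end{proposition}

\begin{proof}
The variable $W\ge\|\rho\|_\infty^{-2}|X-Y|^{-s}$ is unbounded, hence not
constant. By Jensen's inequality, $t\mapsto\Phi_t(\rho)$ is strictly
increasing on $[0,1]$. Since each $F_{1/m}$ is attained and
$\Phi_1\le\frac12\log Z$, this proves \eqref{eq:chain}.

For $w>0$ and $0<t\le1$, the exponential series gives
\begin{equation}\label{eq:scalar}
 w^t-1-t\log w\le t^2e^{|\log w|}\le t^2(w+w^{-1}).
\end{equation}
Using $\log x\le x-1$ and then \eqref{eq:W}, we obtain
\[
 \Phi_t(\rho)\le\frac{\E_\rho W^t-1}{2t}
 \le\Phi_0(\rho)+\frac t2\bigl(Z+\|\rho\|_\infty^2\bigr).
\]
Take $t=1/m$ and $\rho=\rho_m$.
\end{proof}

\section{The limiting problem and its direct evaluation}\label{sec:evaluation}
We now show that $F_0=\Fd(s)$. With $\ell(x,y)=-\log|x-y|$,
\[
 \Phi_0(\rho)=\omega\,\cE(\rho)-\cH(\rho),\qquad
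 \cE(\rho)=\E_\rho\,\ell(X,Y),\qquad \cH(\rho)=\int\rho\log\rho\dd\mu.
\]

\subsection{The Euler equation and the moment recursion}\label{sec:moments}

\begin{lemma}[Euler equation]\label{lem:euler}
The functional $\Phi_0$ attains its supremum on $\cP$. If $\rho$ is any
maximizer, its potential $U(x)=\E_\rho\,\ell(x,Y)$ is continuous on $[0,1]$,
and $\rho$ has a version satisfying
\begin{equation}\label{eq:EL}
 2\omega U(x)-\log\rho(x)=F_0+\omega\,\cE(\rho)\qquad(0\le x\le1).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:rate}, $\Phi_0(\rho_m)\to F_0$. Since
$\rho_m\le C_s$, a subsequence converges weakly in $L^2(\mu)$ to an element
of $\cP$. Along it $\cE$ converges, as $\cB$ did above, because
$\ell\in L^2(\mu\otimes\mu)$. The convex functional $\cH$ is weakly lower
semicontinuous. Thus the limit is a maximizer.

Let $\rho$ be any maximizer. Its potential is continuous, being the
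convolution of the $L^2(\R)$ functions $-\mathbf1_{[-1,1]}(x)\log|x|$ and
$\mathbf1_{[0,1]}(x)\,\eta x^{\eta-1}\rho(x)$. Let $\sigma\in\cP$ be
proportional to $e^{2\omega U}$. For $0<\varepsilon<1$, convexity of $\cH$
gives
\begin{align*}
 0&\ge\Phi_0\bigl(\rho+\varepsilon(\sigma-\rho)\bigr)-\Phi_0(\rho)\\
 &\ge\varepsilon\Bigl[2\omega\int U(\sigma-\rho)\dd\mu
        -\cH(\sigma)+\cH(\rho)\Bigr]+O(\varepsilon^2)
 =\varepsilon\int\rho\log\frac\rho\sigma\dd\mu+O(\varepsilon^2).
\end{align*}
The last integral is positive unless $\rho=\sigma$ almost everywhere.
Hence we may take $\rho=\sigma$, and $2\omega U-\log\rho$ is constant.
Integration against $\rho\mu$ shows that the constant is
$2\omega\,\cE(\rho)-\cH(\rho)=F_0+\omega\,\cE(\rho)$.
\end{proof}

For the rest of this section $\rho$ is a maximizer, taken in this
continuous version, and $a_n=\E_\rho X^n$.

\begin{lemma}[Moment recursion]\label{lem:moments}
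For every $n\ge1$,
\begin{equation}\label{eq:recursion}
 (n+\eta)a_n-\omega\sum_{j=0}^na_ja_{n-j}=\eta-\omega.
\end{equation}
\end{lemma}

\begin{proof}
For $|\varepsilon|<1/n$, the map $T(x)=x+\varepsilon(x-x^{n+1})$ is an
increasing diffeomorphism of $[0,1]$. The law of $T(X)$ has a density
$\tilde\rho\in\cP$, given by
$\tilde\rho(T(x))\,(T(x)/x)^{\eta-1}T'(x)=\rho(x)$. Therefore
\[
 0\ge\Phi_0(\tilde\rho)-\Phi_0(\rho)
 =\E_\rho\Bigl[(\eta-1)\log\frac{T(X)}X+\log T'(X)
       -\omega\log\frac{T(X)-T(Y)}{X-Y}\Bigr].
\]
Each logarithm has the form $\log(1+\varepsilon P(X,Y))$ with $P$ a
polynomial, so we may differentiate under the expectation. The derivative
at $\varepsilon=0$ must vanish:
\[
 (\eta-1)(1-a_n)+1-(n+1)a_n
 -\omega\Bigl(1-\sum_{j=0}^na_ja_{n-j}\Bigr)=0.\qedhere
\]
\end{proof}

\subsection{Two values at the right endpoint}\label{sec:endpoint}

\begin{lemma}[Endpoint values]\label{lem:endpoint}
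Every maximizer satisfies
\[
 \rho(1)=\frac{\eta-\omega}\eta,\qquad
 e^{-\omega U(1)}=
 \frac{\Gamma(\eta+1-2\omega)}{\Gamma(1-\omega)\,\Gamma(\eta+1-\omega)}.
\]
\end{lemma}

\begin{proof}
The probability densities $(n+\eta)x^{n+\eta-1}$ concentrate at $1$, so
$(n+\eta)a_n\to\eta\rho(1)$. In particular $a_n=O(1/n)$, and the sum in
\eqref{eq:recursion} is $O(n^{-1}\log n)$. Letting $n\to\infty$ there
gives the first formula.

For the second, let $\theta=z\,\mathrm d/\mathrm dz$, and for $|z|<1$ put
\[
 A(z)=\sum_{n\ge1}a_nz^n,\qquad
 u(z)=\exp\{\omega\,\E_\rho\log(1-zX)\}.
\]
Then $\theta u=-\omega Au$, while \eqref{eq:recursion} says that
$(\theta+\eta-2\omega)A-\omega A^2=(\eta-\omega)z/(1-z)$.
Multiplying by $-\omega u$ gives the linear equation
\[
 (\theta+\eta-2\omega)\,\theta u=-\omega(\eta-\omega)\frac z{1-z}\,u.
\]
Write $u(z)/(1-z)=\sum_{n\ge0}b_nz^n$, so that $b_0=1$ and the $b_n$ are
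the partial sums of the Taylor coefficients of $u$. Comparing
coefficients of $z^n$ yields
$n(n+\eta-2\omega)(b_n-b_{n-1})=-\omega(\eta-\omega)b_{n-1}$, that is,
\begin{equation}\label{eq:ratio}
 b_n=\frac{(n-\omega)(n+\eta-\omega)}{n(n+\eta-2\omega)}\,b_{n-1}
 \qquad(n\ge1).
\end{equation}
Euler's product \cite[Section~5.8]{DLMF} gives, for $a,b,a+b>-1$,
\[
 \prod_{n\ge1}\frac{(n+a)(n+b)}{n(n+a+b)}
 =\frac{\Gamma(1+a+b)}{\Gamma(1+a)\Gamma(1+b)}.
\]
With $a=-\omega$ and $b=\eta-\omega$, it shows that $b_n$ converges to the
stated gamma quotient. By Abel's theorem and monotone convergence,
$\lim b_n=\lim_{z\uparrow1}u(z)=e^{-\omega U(1)}$.
\end{proof}

\subsection{Integration in the memory parameter}\label{sec:integration}

\begin{proposition}[Value of the limiting problem]\label{prop:value}
For admissible $(s,d)$, $F_0=\Fd(s)$, and \eqref{eq:Barnes} holds.
\end{proposition}

\begin{proof}
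Keep $d$ fixed and write $F(\omega)$ for $F_0$, where
$0<2\omega<\min(1,1-2d)$. Put $x=1$ in \eqref{eq:EL} and insert
Lemma~\ref{lem:endpoint}. For any maximizer $\rho$ at $\omega$, this gives
\begin{equation}\label{eq:L}
 F(\omega)+\omega\,\cE(\rho)=L(\omega):=
 \log\frac{\eta\,\Gamma(\eta-\omega)\,\Gamma(1-\omega)^2\,
           \Gamma(\eta+1-\omega)}{\Gamma(\eta+1-2\omega)^2}.
\end{equation}
The function $F=\sup_{\cP}(\omega\,\cE-\cH)$ is a finite supremum of affine
functions of $\omega$. It is therefore convex and locally Lipschitz, and
$\cE(\rho)$ is the slope of a supporting line at $\omega$. Thus
$F'(\omega)=\cE(\rho)$ wherever $F$ is differentiable, and \eqref{eq:L}
reads $(\omega F)'=L$ almost everywhere. The trial $\rho=1$ and
\eqref{eq:chain} give $0\le F(\omega)\le\frac12\log Z_d(2\omega)$, so
$\omega F(\omega)\to0$ as $\omega\downarrow0$. Consequently
\[
 \omega F(\omega)=\int_0^\omega L(v)\dd v.
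\]

It remains to recognize this primitive. By \eqref{eq:gamma},
\[
 \omega\Fd(2\omega)
 =\int_0^\omega\log\bigl[\eta\,\Gamma(\eta-v)\Gamma(1-v)^2\bigr]\dd v
  -\int_\omega^{2\omega}\log\Gamma(\eta+1-v)\dd v,
\]
which vanishes at $0$ and has derivative $L(\omega)$. Hence $F_0=\Fd(s)$.

The integral formula for $\log G$ \cite[Section~5.17]{DLMF} is equivalent
to $\mathfrak g(1)=0$ and
$\mathfrak g'(z)=\log\Gamma(z)+z-\frac12\log(2\pi e)$. So $\omega$ times
the right side of \eqref{eq:Barnes} also vanishes at $0$, and its
derivative is
\begin{align*}
 &\log(2\pi\eta)+2\mathfrak g'(1-\omega)+2\mathfrak g'(\eta-\omega)
  -2\mathfrak g'(\eta-2\omega)+\log\frac{\eta-\omega}{(\eta-2\omega)^2}-1\\
 &\qquad=\log\frac{\eta\,(\eta-\omega)\,\Gamma(\eta-\omega)^2\,
   \Gamma(1-\omega)^2}{(\eta-2\omega)^2\,\Gamma(\eta-2\omega)^2}=L(\omega).
\end{align*}
This proves \eqref{eq:Barnes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
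By Propositions~\ref{prop:mean} and~\ref{prop:value},
\[
 \sqrt{m!}\,\Lambda_m(s/m,d)=\frac{e^{F_{1/m}}}{\sqrt Z},\qquad
 \Xi_d(s)=\frac{e^{F_0}}{\sqrt Z}>0,
\]
and \eqref{eq:Barnes} holds. Strict decrease and the bound by one are
\eqref{eq:chain}. Together, \eqref{eq:chain} and \eqref{eq:rate} give
\eqref{eq:main}, and hence convergence.
\end{proof}

The calculation also identifies the maximizer, a question raised in
\cite[Section~9]{M}.

\begin{corollary}[The limiting density]\label{cor:density}
The functional $\Phi_0$ has exactly one maximizer in $\cP$. For $0<x<1$
it is given by
\[
 \rho(x)=e^{-L(\omega)}\,x^{-s}\,
 \bigl|{}_2F_1(-\omega,\eta-\omega;\eta+1-2\omega;x^{-1}+i0)\bigr|^{-2}.
\]
\end{corollary}

\begin{proof}
The coefficient of $a_n$ in \eqref{eq:recursion} is $n+\eta-2\omega>0$.
The recursion therefore determines all moments, and these determine a
measure on $[0,1]$. By \eqref{eq:ratio}, the Taylor coefficients
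$b_n-b_{n-1}$ of $u$ are those of the displayed hypergeometric function.
Both functions are analytic off $[1,\infty)$, so they agree there.
Monotone convergence gives $|u(x^{-1}+i0)|=x^{-\omega}e^{-\omega U(x)}$.
Finally, $\rho=e^{2\omega U-L(\omega)}$ by \eqref{eq:EL} and \eqref{eq:L}.
\end{proof}

\section{Uniform control in memory and weight}\label{sec:uniform}
The constant in Proposition~\ref{prop:rate} is unbounded as $s\uparrow1$
and as $d\to-\infty$. Following \cite[Lemma~5.5]{M}, we avoid the first
divergence by using a smaller power of the kernel. We avoid the second
by measuring distances in units of $1/\eta$.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $k(x,y)=(\eta|x-y|)^{-s}$. We first check that
\begin{equation}\label{eq:k}
 \sup_x\int k(x,y)^{2/3}\mu(\dd y)\le9,\qquad
 \iint k^{-1}\dd\mu^{\otimes2}\le1.
\end{equation}
If $d>0$, the first bound follows from \eqref{eq:row} with $r=2s/3$, since
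$\eta<1$ and $r+d<2/3$. If $d\le0$, the density of $\mu$ is at most $\eta$.
The set $\{\eta|x-y|\ge1\}$ then contributes at most $1$, and its
complement at most $\int_{-1}^1|z|^{-2/3}\dd z=6$. For the second bound,
$\eta|x-y|\le|\eta\log x-\eta\log y|$. Under $\mu\otimes\mu$ the right
side is the distance between two independent standard exponential
variables, and so has mean one. Apply Jensen's inequality with $s<1$.

Let $\rho=\rho_m$ and $t=1/m\le1/2$. By \eqref{eq:k} and Jensen's
inequality,
$D\ge\cB(1)=\eta^\alpha\iint k^t\dd\mu^{\otimes2}\ge\eta^\alpha$.
Thus \eqref{eq:euler} and the monotonicity of power means give, for almost
every $x$,
\[
 \rho(x)\le\Bigl[\E_\rho\Bigl(\frac{k(x,Y)}{\rho(Y)}\Bigr)^t\Bigr]^{1/t}
 \le\Bigl[\int k(x,y)^{2/3}\rho(y)^{1/3}\mu(\dd y)\Bigr]^{3/2}
 \le27\,\|\rho\|_\infty^{1/2}.
\]
Since $\rho$ is already known to be bounded, $\|\rho\|_\infty\le M:=729$.

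Set $V=\eta^{-s}W=k(X,Y)/(\rho(X)\rho(Y))$. By \eqref{eq:k},
\[
 \E_\rho V^{1/2}\le M\iint k^{1/2}\dd\mu^{\otimes2}\le9M,\qquad
 \E_\rho V^{-1/2}\le(\E_\rho V^{-1})^{1/2}\le M^2.
\]
The difference $\Phi_t(\rho)-\Phi_0(\rho)$ is unchanged when $W$ is
replaced by $V$. Applying \eqref{eq:scalar} to $w=V^{1/2}$, with exponent
$2t\le1$, gives
\[
 F_{1/m}-F_0\le\Phi_t(\rho)-\Phi_0(\rho)
 \le2t\,\E_\rho\bigl(V^{1/2}+V^{-1/2}\bigr)
 \le\frac{2M(M+9)}m<\frac{2\cdot10^6}m.\qedhere
\]
\end{proof}

\begin{remark}[Concentrating weights]\label{rem:concentration}
By \cite[Theorem~8.1 and Corollary~8.3]{M}, the quantities
$\Lambda_m(\alpha,d)$ and $\Xi_d(s)$ have positive limits
$\Lambda_m^{\exp}(\alpha)$ and $\Xi_{\exp}(s)$ as $d\to-\infty$.
Passing to this limit in Theorem~\ref{thm:uniform} gives
\[
 0\le\log\frac{\sqrt{m!}\,\Lambda_m^{\exp}(s/m)}{\Xi_{\exp}(s)}
 \le\frac{2\cdot10^6}m.
\]
Hence the limits $m\to\infty$ and $d\to-\infty$ commute, which was left
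open in \cite[Section~9]{M}.
\end{remark}

\section{Scope and further questions}\label{sec:scope}
All statements proved here concern the deterministic constant
\eqref{eq:def}. Its meaning for partial sums and for tails is established
in \cite{MLIL,M}. Results of \cite{M} are used only in
Remark~\ref{rem:concentration}. We have not revisited the fixed-rank
boundary limits, global bounds or local expansions of that paper.

The constant in Theorem~\ref{thm:uniform} has not been optimized, and its
best value is not determined here. The recursion \eqref{eq:recursion}
closes because the variation of the logarithmic kernel is a polynomial.
The kernel $|x-y|^{-\alpha}$ lacks this property, so the method gives no
closed form at finite rank.

\end{document}
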